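\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\title{Greedy Filling in Ample Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Even-Zohar, Farber and Mead proved that an $r$-ample simplicial complex is $2$-connected for $r\ge 18$. We give a short proof, in which a sphere is filled by labelling the points of a cubic grid one after another. Its only topological tool is the Lebesgue number lemma. The proof works in all dimensions and shows that $2^{k+1}$-ample complexes are $k$-connected. By a separate argument we also obtain Barmak's optimal bound $2k+2$ without the nerve theorem.
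\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex is $r$-ample if any $r$ of its vertices can be joined to a further vertex in every possible way. Even-Zohar, Farber and Mead \cite{EFM} proposed such complexes as models of resilient networks and as finite approximations to the Rado complex. The latter is contractible, which suggests that ampleness should force high connectivity. Besides results on resilience and existence, which we do not discuss here, their paper contains the following theorem.

\begin{theorem}[{\cite[Theorem 4.2]{EFM}}]\label{main}
If $X$ is an $r$-ample simplicial complex and $r\ge 18$, then $X$ is $2$-connected.
\end{theorem}

The proof in \cite{EFM} takes a smallest essential triangulated sphere, finds two adjacent vertices of degree at most $11$ by Euler's formula, and ends with a case analysis of triangulated discs. Barmak \cite{Bar} isolated the weaker hypothesis of \emph{conicity}, lowered $18$ to $8$, and obtained $k$-connectivity under a bound exponential in $k$. His method is to coarsen special triangulations of the sphere by sequences of local moves.

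Later, in the appendix to \cite{Far}, Barmak showed that $(2k+2)$-conic complexes are $k$-connected, which is optimal. This is the simplest earlier proof of Theorem \ref{main} known to us. It covers the complex by the stars of its vertices, bounds the connectivity of their multiple intersections by induction on $k$, and applies Bj\"orner's connectivity version of the nerve theorem \cite{Bjo}. For clique complexes this scheme goes back to Meshulam \cite{Mes01} and Kahle \cite{Kah}; see \cite{AB} for related bounds for general complexes in terms of domination. The recent refinement by Barmak and Farber \cite{BF} also rests on the nerve theorem.

The proof given here uses no nerve theorem, no induction on dimension and no modification of triangulations. View the $2$-sphere as the boundary of a cube, and approximate a given map on a fine cubic grid. In the standard triangulation of the grid each vertex has at most $14$ neighbours, however fine the grid is. Since $14\le 18$, ampleness allows us to extend the map to the interior vertices one at a time, and the sphere is filled. Visiting the vertices in a suitable order lowers $14$ to $8$.

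The device of labelling a triangulated ball greedily comes from Aharoni and Haxell \cite{AH}. The closest earlier work is that of Aharoni, Chudnovsky and Kotlov \cite{ACK}, who extend a \emph{given} triangulation of $S^{d-1}$ to the ball so that each new vertex has at most $2d$ earlier neighbours. Our observation is that Theorem \ref{main} requires no such construction: one may fix the standard triangulation of the ball first, and approximate the map on its boundary afterwards. The freedom to approximate on a grid-like triangulation of the sphere was already used in \cite{Bar}.

The paper is arranged as follows. In \S\ref{defs} we recall the definitions. In \S\ref{grid} we prove Theorem \ref{main}, together with its analogue in every dimension. The final section, \S\ref{sharp}, is not needed for Theorem \ref{main}; it shows that the optimal bound can also be reached without the nerve theorem.

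\section{Definitions and examples}\label{defs}

Simplicial complexes may be infinite. A simplex is a finite set of vertices, and the empty set counts as a simplex. A complex is \emph{nonempty} if it has a vertex. We write $V(X)$ for the vertex set of $X$ and $X_U$ for the subcomplex induced on $U\subseteq V(X)$. The link $\lk_X(\sigma)$ consists of the simplices $\tau$ disjoint from $\sigma$ with $\tau\cup\sigma\in X$.

We use the same letter for a complex and its geometric realisation. For a point $p$ of $X$, let $\supp p$ be the simplex formed by the vertices at which $p$ has positive barycentric coordinate. The \emph{open stars} $\{p: v\in\supp p\}$, where $v\in V(X)$, form an open cover of $X$. A complex is \emph{$k$-connected} if it is nonempty and all maps $S^i\to X$ with $0\le i\le k$ are null-homotopic.

\begin{definition}[\cite{EFM}]
A nonempty complex $X$ is \emph{$r$-ample} if, whenever $U\subseteq V(X)$ has at most $r$ elements and $A\subseteq X_U$ is a subcomplex, some vertex $u\notin U$ satisfies $\lk_X(u)\cap X_U=A$.
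\end{definition}

\begin{definition}[\cite{Bar}]
Call a vertex $u$ an \emph{apex} for $U\subseteq V(X)$ if $\sigma\cup\{u\}\in X$ for every $\sigma\in X_U$; here $u\in U$ is allowed. The complex $X$ is \emph{$r$-conic} if every set of at most $r$ vertices has an apex.
\end{definition}

In particular, $0$-conic means nonempty.

\begin{example}\label{ampleconic}
An $r$-ample complex is $r$-conic: take $A=X_U$.
\end{example}

\begin{example}[\cite{Bar}]\label{cross}
The join of $k+1$ copies of $S^0$ is a $k$-sphere with $2k+2$ vertices. It is $(2k+1)$-conic, because if $U$ misses a vertex, then the opposite vertex is an apex for $U$.
\end{example}

\section{Connectivity of ample complexes}\label{grid}

By Example \ref{ampleconic}, Theorem \ref{main} follows from the case $k=2$ of the next statement, with $8$ in place of $18$.

\begin{theorem}\label{greedy}
For $k\ge 0$, every $2^{k+1}$-conic simplicial complex $X$ is $k$-connected.
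\end{theorem}

We use the standard triangulation $T$ of the cube $Q=[0,1]^{k+1}$ with step $h=1/N$, due to Freudenthal \cite{Fre}. Divide $Q$ into cubes of side $h$, and divide each of these into $(k+1)!$ simplices, one for each path from its lowest corner to its highest corner that raises one coordinate at a time. Then $\partial Q$ is a subcomplex, and every neighbour of a vertex $x$ has the form
\begin{equation}\label{nbr}
x\pm h\varepsilon,\qquad \varepsilon\in\{0,1\}^{k+1},\quad \varepsilon\neq 0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{greedy}]
Fix a vertex $o$ of $X$. The hypothesis for $k$ implies the hypothesis for all smaller $k$, so it is enough to show that $\pi_k(X,o)$ is trivial. Represent an element of it by a map $f:\partial Q\to X$ which equals $o$ outside the bottom face $x_{k+1}=0$. We shall label the vertices $x$ of $T$ by vertices $g(x)$ of $X$, keeping the following condition at all times:
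\begin{equation}\label{inv}\tag{$\star$}
\text{if all vertices of a simplex $\sigma\in T$ are labelled, then $g(\sigma)\in X$.}
\end{equation}

\emph{The boundary.} Apply the Lebesgue number lemma to the preimages of the open stars. For $N$ large, it gives each vertex $x\in\partial Q$ a label $g(x)$ such that
\begin{equation}\label{approx}
g(x)\in\supp f(z)\qquad\text{for all $z\in\partial Q$ with $\|z-x\|_\infty\le h$.}
\end{equation}
Taking $z=x$, we see that boundary vertices outside the bottom face have label $o$. If all vertices of $\sigma\in T$ lie on $\partial Q$, then \eqref{approx} gives $g(\sigma)\subseteq\supp f(z)$ for every point $z$ of $\sigma$ lying on $\partial Q$. This proves \eqref{inv}. It also shows that, when $g$ is extended linearly over $\partial Q$, the points $f(z)$ and $g(z)$ always lie in a common simplex. Hence $f$ is homotopic to $g|_{\partial Q}$ along straight lines.

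\emph{The interior.} Visit the interior vertices in order of increasing sum of coordinates, breaking ties arbitrarily. On reaching $x$, let $U$ be the set of labels already carried by its neighbours \eqref{nbr}. There are $2^{k+1}-1$ neighbours $x-h\varepsilon$. A neighbour $x+h\varepsilon$ has a larger sum of coordinates than $x$, so it is labelled only if it lies on $\partial Q$. In that case its label is $o$, since it is not on the bottom face; see Figure \ref{fig}. Thus $|U|\le 2^{k+1}$, and we let $g(x)$ be an apex for $U$. Any simplex which has now become fully labelled has the form $\tau\cup\{x\}$, where $\tau$ was labelled before. Since $g(\tau)\in X_U$, we have $g(\tau)\cup\{g(x)\}\in X$, so \eqref{inv} is preserved.

At the end $g$ is a simplicial map on the whole cube. Therefore $g|_{\partial Q}$ is null-homotopic, and so is $f$.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.8]
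\draw[gray] (0,0) grid (4,4);
\foreach \i in {0,...,3}{\foreach \j in {0,...,3}{\draw[gray] (\i,\j)--++(1,1);}}
\draw[very thick] (0,0)--(0,4)--(4,4)--(4,0);
\fill (2,2) circle (3pt);
\fill (2,1) circle (3pt);
\fill (3,1) circle (3pt);
\draw[fill=white] (3,3) circle (3pt);
\node[circle,draw,fill=white,inner sep=1pt] at (3,2) {$x$};
\node[right] at (4,2) {$o$};
\node[right] at (4,3) {$o$};
\end{tikzpicture}
\caption{The case $k=1$. The thick sides carry the label $o$. When $x$ is reached, its three black neighbours are labelled and the white one is not.}
\label{fig}
\end{figure}

\begin{remark}
The case $k=1$ recovers the simple connectivity of $4$-ample complexes \cite[Proposition 4.1]{EFM}, and the case $k=2$ recovers the bound $8$ of \cite{Bar}.
\end{remark}

\section{The optimal bound}\label{sharp}

This section is independent of \S\ref{grid}. By Example \ref{cross}, the number $2k+2$ below cannot be lowered.

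\begin{theorem}[{Barmak, \cite[Appendix]{Far}}]\label{opt}
For $k\ge -1$, every $(2k+2)$-conic simplicial complex $X$ is $k$-connected.
\end{theorem}

We grow $X$ from the star of a single vertex by attaching cones one at a time. The pattern is that of the bad simplex arguments described in \cite[\S 2.1]{HV}, and of the deletion arguments in \cite{Mes03}. We need one standard fact.

\begin{lemma}\label{glue}
Let $k\ge0$ and let $Y=A\cup B$ be a union of two subcomplexes. If $A$ is $k$-connected, $B$ is contractible and $D=A\cap B$ is $(k-1)$-connected, then $Y$ is $k$-connected.
\end{lemma}

\begin{proof}
Let $B'$ be the union of $D$ and the $k$-skeleton of $B$. As $D$ is $(k-1)$-connected, its identity map extends, simplex by simplex, to a map $B'\to D$. As $B$ is contractible, this map is homotopic in $B$ to the inclusion, relative to $D$. Hence $A\cup B'$, which contains the $k$-skeleton of $Y$, can be deformed within $Y$ into $A$. By cellular approximation, every map $S^i\to Y$ with $i\le k$ is then homotopic to a map into $A$, and so is null-homotopic.
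\end{proof}

In particular, the suspension of a $(k-1)$-connected complex is $k$-connected.

\begin{proof}[Proof of Theorem \ref{opt}]
We use induction on $k$; the case $k=-1$ holds by definition. Let $k\ge0$, fix a vertex $v$, and consider its star $S=\{\tau:\tau\cup\{v\}\in X\}$. Call the minimal simplices of $X\setminus S$ \emph{bad}. For a finite set $F$ of bad simplices, let $X[F]$ be the subcomplex of those simplices whose bad faces all belong to $F$. Then $X[\emptyset]=S$ is contractible, and each compact subset of $X$ lies in some $X[F]$. It therefore suffices to show, by induction on $|F|$, that $X[F]$ is $k$-connected.

Pick $\sigma\in F$, and put $s=|\sigma|\ge1$ and $\Lambda=\lk_{X[F]}(\sigma)$. The complex $X[F]$ is the union of $X[F\setminus\{\sigma\}]$ and the cone $\sigma*\Lambda$. These meet in $D=\partial\sigma*\Lambda$, the $(s-1)$-fold suspension of $\Lambda$. By Lemma \ref{glue} we only need $D$ to be $(k-1)$-connected. For $s\ge k+2$ this is automatic, as the first suspension is nonempty and at least $k$ more follow. For $s\le k+1$ it is enough that $\Lambda$ be $(k-s)$-connected. By induction on $k$, this follows once we show that $\Lambda$ is $(2k-2s+2)$-conic.

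Let $U\subseteq V(\Lambda)$ have at most $2k-2s+2$ elements. The set $W=U\cup\sigma\cup\{v\}$ has at most $2k+2$ elements, so it has an apex $u$ in $X$. We claim that
\begin{equation}\label{nobad}
\text{for $\rho\in X_W$, no bad face of $\rho\cup\{u\}$ contains $u$.}
\end{equation}
Indeed, if $\beta$ were such a face, then $\beta\setminus\{u\}\in S$ by minimality, so $(\beta\setminus\{u\})\cup\{v\}\in X_W$. Adding the apex $u$ gives $\beta\cup\{v\}\in X$, contrary to $\beta\notin S$.

With $\rho=\sigma$, \eqref{nobad} shows that $u\notin\sigma$. With $\rho=\tau\cup\sigma$, where $\tau\in\Lambda_U$, it shows that $\tau\cup\sigma\cup\{u\}\in X[F]$. Hence $\tau\cup\{u\}\in\Lambda$, and $u$ is an apex for $U$ in $\Lambda$.
\end{proof}

\begin{remark}
The same proof gives the refinement in \cite{BF}, whose hypothesis $Q_k$ is that every subcomplex with at most $2k+2$ vertices and at most $3^{k+1}$ simplices, counting the empty one, lies in the closed star of a vertex. Indeed, to put a subcomplex $L\subseteq\Lambda$ with $m$ simplices into a star of $\Lambda$, the argument needs $u$ to be joined only to the simplices of $(L*\sigma)\cup\bigl(X\cap(L*\partial\sigma*v)\bigr)$. There are at most $(2^{s+1}-1)m\le 3^sm$ of these. Thus $Q_k$ for $X$ implies $Q_{k-s}$ for $\Lambda$, and the induction runs as before.
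\end{remark}

\end{document}
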